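\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{framed,float}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}

\title{A Short Proof of 2-competitiveness for Markov Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov paging asks for an eviction policy with few expected cache misses when requests follow a known Markov chain. By refining a charging scheme, Pabbaraju and Vakilian (ICALP 2025) proved that the dominating distribution algorithm of Lund, Phillips and Reingold (FOCS 1994) is $2$-competitive against the optimal online algorithm $(\opt)$. We give a one-page proof of their theorem. We line up the two caches slot by slot, and count the slots in which the page of $\opt$ will be requested first. A single inequality for this count replaces the charging scheme and its case analysis. The proof covers every dominating distribution algorithm and every time horizon, with no additive loss.
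\end{abstract}

\section{Introduction}
\label{sec:intro}

In online paging, a cache with room for $k$ out of $n$ pages has to serve a sequence of page requests. A request for a cached page is free. Any other request is a cache miss: it costs one unit, and some cached page must be evicted to make room for the requested one. If the whole sequence is known in advance, it is optimal to evict the page whose next request is farthest in the future \citep{belady1966}. On worst-case sequences, a deterministic online algorithm can be forced to lose a factor of $k$ against this rule \citep{sleator1985}.

The Markov paging model of \citet{karlin2000} replaces the worst-case sequence by one drawn from a known Markov chain, and takes the best \emph{online} algorithm, $\opt$, as the benchmark. The known ways of computing $\opt$ take time exponential in $k$. \citet{lund1999} proposed an efficient alternative, the dominating distribution algorithm. It evicts a random page, chosen so that for each fixed page $q$ in the cache, the evicted page returns before $q$ with probability at most $1/2$. They proved that it is $4$-competitive against $\opt$. Three decades later, \citet{pabbaraju2025} sharpened their analysis and obtained the following theorem.

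\begin{theorem}[\citealp{pabbaraju2025}]
\label{thm:dom}
In the Markov paging model, every dominating distribution algorithm is $2$-competitive against $\opt$.
\end{theorem}

The constant is the best possible for this class of algorithms \citep{vakilian2026}. Our contribution is a much shorter proof of Theorem~\ref{thm:dom}. At each cache miss of the algorithm $\mcA$, we single out one page $q$ in its cache, using only the past. We call the eviction a \emph{mistake} if the evicted page returns before $q$. A potential function then shows that on every request sequence,
\[
  \text{misses of $\mcA$} \;\le\; \text{misses of $\opt$} \;+\; \text{mistakes of $\mcA$}.
\]
By the definition of the algorithm, at most half of its evictions are mistakes in expectation, and the theorem follows.

The argument proves the general lemma of \citet{pabbaraju2025}, in which $2$ is replaced by any $c\ge 1$ (Lemma~\ref{lem:main}). It therefore also recovers their guarantee for the deterministic median algorithm of \citet{lund1999}.

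\begin{theorem}[\citealp{pabbaraju2025}]
\label{thm:median}
When pages have independent inter-arrival times, the median algorithm is $4$-competitive against $\opt$.
\end{theorem}

\subsection{Other Related Work}
\label{sec:related}

Our proof draws on two earlier ideas. The first, due to \citet{lund1999}, is to compare the evicted page with a page that is fixed before the eviction is drawn, and to find this page by pairing up the contents of the two caches.

The second comes from learning-augmented caching. \citet[Section~3]{wei2020} shows that following predicted request times costs at most the offline optimum plus the number of inversions in the predictions. He maintains a partial matching between the two caches that respects the order of next requests, and his potential counts the unmatched pages. Our potential is a variant of his, and his is the closest argument that we know of. However, his updates to the matching consult the true order of future requests, and so does his choice of the page that witnesses an inversion. The guarantee of a dominating distribution does not apply to a page chosen in this way. We instead keep a \emph{perfect} matching, update it by one rule that never looks ahead, and use the future only to score it.

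\section{Background and Setup}
\label{sec:background}

\subsection{Markov Paging}

The requests $s_1,s_2,\dots$ form a Markov chain on the $n$ pages, with a known transition matrix and an arbitrary initial distribution. All algorithms start with the same $k$ pages in the cache. An online algorithm decides on its eviction at time $t$ from $s_1,\dots,s_t$ and its own independent coins. We write $\cost(\mcA,T)$ for the number of misses of $\mcA$ on the first $T$ requests, and $\opt$ for an online algorithm that minimizes the expectation of this number. We may take $\opt$ to be deterministic, since a randomized algorithm is a mixture of deterministic ones. We call $\mcA$ \emph{$c$-competitive against $\opt$} if $\E[\cost(\mcA,T)]\le c\cdot\E[\cost(\opt,T)]$ for all $T$.

The \emph{history} $\mcH_t$ consists of the requests $s_1,\dots,s_t$ and the evictions of $\mcA$ strictly before time $t$. For a page $x$, let $r_t(x)=\min\{u\ge t: s_u=x\}$, with $\min\emptyset=\infty$, and write
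\[
  x\prec_t y \quad\text{if}\quad r_t(x)<r_t(y).
\]
Note that $s_t\prec_t y$ for every $y\neq s_t$. Also, if $r_t(x)<r_t(q)$, then any page $p$ satisfies $r_t(x)<r_t(p)$ or $r_t(p)<r_t(q)$. That is,
\begin{equation}
\label{eqn:triangle}
  \Ind[x\prec_t q]\;\le\;\Ind[x\prec_t p]+\Ind[p\prec_t q].
\end{equation}

\subsection{Dominating Distribution Algorithm}

Let $\alpha(p<q\mid s)$ be the probability that, following a request for $s$, the next request for $p$ comes strictly before the next request for $q$. In particular, $\alpha(p<p\mid s)=0$. At a miss on page $s$, a distribution $\mu$ on the cached pages is \emph{dominating} if
\begin{equation}
\label{eqn:dom}
  \sum_{p}\mu(p)\,\alpha(p<q\mid s)\le\frac12\qquad\text{for every page $q$ in the cache.}
\end{equation}
Such a $\mu$ always exists and can be found by linear programming \citep[Theorem~3.4]{lund1999}. A \emph{dominating distribution algorithm} picks one at every miss, and evicts a page $p\sim\mu$. The choice of $\mu$ may depend on the history in any way; we use only \eqref{eqn:dom}.

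\section{Charging Analysis of \citet{pabbaraju2025}}
\label{sec:earlier}

For comparison, we recall the earlier proof, none of which is used below. Each page evicted by $\mcA$ places a charge on a page outside the cache of $\opt$, possibly itself. Further rules clear and reassign the charges as requests arrive. A page can carry two charges at once, and this is where \citet{lund1999} lose a factor of $2$. To recover it, \citet{pabbaraju2025} add a clearing rule and track four counters: first-time requests $\mathcal I$, requests to doubly charged pages $\mathcal D$, charges left open at the horizon $\mathcal O$, and misses of $\opt$ on uncharged pages that it evicted earlier, $\mathcal U$. They then show that $\mathcal I-\mathcal D-\mathcal O+\mathcal U\ge 0$. This takes an analysis of five cases, followed by an induction that pairs each decrease of this quantity with an earlier increase.

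All four counters are needed because each good eviction is assigned to a particular future miss of $\opt$. Such a miss may be claimed twice, go unclaimed, or fall beyond the horizon. We make no such assignment, and so need no corrections.

\section{Simplifying the Analysis with a Potential Function}
\label{sec:proof}

The following lemma does not use the Markov property.

\begin{lemma}
\label{lem:main}
Let the requests come from any distribution, and let $c\ge1$. Suppose that whenever $\mcA$ misses at a time $t$, the page $p$ that it evicts satisfies
\begin{equation}
\label{eqn:hypothesis}
  \Pr[\,p\prec_t q\mid\mcH_t\,]\le 1-\frac1c\qquad\text{for every page $q$ in its cache.}
\end{equation}
Then $\mcA$ is $c$-competitive against $\opt$.
\end{lemma}

\begin{proof}
Fix $T$. List the cache of $\mcA$ in an array $(a_1,\dots,a_k)$ and the cache of $\opt$ in an array $(b_1,\dots,b_k)$. The arrays start out identical, and we update them as in Figure~\ref{fig:update}. The order of the entries serves only the analysis.

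\begin{figure}[H]
\begin{framed}
On the request $s=s_t$:
\begin{enumerate}
  \item If $\opt$ misses, write $s$ over the page that it evicts from $b$.\\
        In any case, let $i$ be the slot with $b_i=s$, and let $q=a_i$.
  \item Let $p$ be the page that $\mcA$ evicts, or $p=s$ if $\mcA$ has a hit. Write $q$ over $p$ in $a$.
  \item Write $s$ in $a_i$.
\end{enumerate}
\end{framed}
\vspace{-4mm}
\caption{Updating the Two Arrays}
\label{fig:update}
\end{figure}

Steps 2 and 3 amount to swapping $p$ with $q$ and then replacing $p$ by $s$, so $a$ again lists the cache of $\mcA$. Say that $\mcA$ makes a \emph{mistake} at time $t$ if it misses and $p\prec_t q$. Our potential is
\[
  \Phi=\sum_{j=1}^k\Ind[\,b_j\prec_t a_j\,],
\]
and $\Phi_t$ denotes its value just before the request at time $t$. We follow $\Phi$ through the three steps.
\begin{itemize}
  \item Step 1 changes one term if $\opt$ misses and none otherwise, so it adds at most $\Ind[\text{$\opt$ misses at $t$}]$.
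  \item Step 2 changes one term from $\Ind[b_j\prec_t p]$ to $\Ind[b_j\prec_t q]$. By \eqref{eqn:triangle}, it adds at most $\Ind[p\prec_t q]$.
  \item Step 3 changes the $i$th term from $\Ind[s\prec_t q]$ to $\Ind[s\prec_t s]=0$, so it subtracts $\Ind[s\prec_t q]$.
\end{itemize}
Passing from $\prec_t$ to $\prec_{t+1}$ then leaves $\Phi$ unchanged: only $s$ gets a new request time, and $s$ now occupies slot $i$ in both arrays. Hence
\[
  \Phi_{t+1}-\Phi_t\;\le\;\Ind[\text{$\opt$ misses at $t$}]+\Ind[p\prec_t q]-\Ind[s\prec_t q].
\]
If $\mcA$ has a hit, then $p=s$ and the last two terms cancel. If $\mcA$ misses, then $q\ne s$, so these terms equal $\Ind[\text{mistake at $t$}]-1$. Summing over $t\le T$, with $\Phi_1=0$ and $\Phi_{T+1}\ge0$, gives
\begin{equation}
\label{eqn:pathwise}
  \cost(\mcA,T)\;\le\;\cost(\opt,T)+\sum_{t\le T}\Ind[\text{mistake at $t$}].
\end{equation}

Finally, $\opt$ is online and deterministic, and $q$ is selected in Step 1, before $\mcA$ evicts. So $\mcH_t$ determines $q$, as well as whether $\mcA$ misses at time $t$. Thus \eqref{eqn:hypothesis} applies to $q$, and
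$\Pr[\text{mistake at $t$}]\le(1-1/c)\Pr[\text{$\mcA$ misses at $t$}]$. Taking expectations in \eqref{eqn:pathwise}, we get
\[
  \E[\cost(\mcA,T)]\;\le\;\E[\cost(\opt,T)]+\Bigl(1-\frac1c\Bigr)\E[\cost(\mcA,T)],
\]
which rearranges to $\E[\cost(\mcA,T)]\le c\cdot\E[\cost(\opt,T)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Condition on a history $\mcH_t$ that ends in a miss. The draw $p\sim\mu$ is independent of the later requests, which follow the chain started at $s_t$. Since $s_t$ is not in the cache, every cached page $q$ has $\Pr[p\prec_t q\mid\mcH_t]=\sum_{x}\mu(x)\,\alpha(x<q\mid s_t)\le 1/2$ by \eqref{eqn:dom}. Apply Lemma~\ref{lem:main} with $c=2$.
\end{proof}

\begin{remark}
Inequality \eqref{eqn:pathwise} holds for any two eviction schedules, online or not. The Farthest-in-Future rule never makes a mistake, so \eqref{eqn:pathwise} also proves that this rule is optimal offline.
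\end{remark}

\begin{remark}
Suppose that $\mu$ satisfies \eqref{eqn:dom} only for estimates of the values $\alpha(p<q\mid s)$ that have additive error at most $\varepsilon<1/2$. Then \eqref{eqn:hypothesis} holds with right-hand side $1/2+\varepsilon$. This gives the ratio $2/(1-2\varepsilon)$ that \citet{pabbaraju2025} use when the chain is learned from samples.
\end{remark}

We end with the median algorithm. In its model, each request carries an arrival time, which is part of the history, and no two requests arrive simultaneously. Given the history, the waiting times $W_x$ until the next requests for distinct pages $x$ are independent. The algorithm evicts a cached page $p$ whose waiting time has the largest conditional median. The following verification of \eqref{eqn:hypothesis} is due to \citet{lund1999}.

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Condition on a history that ends in a miss, and let $m$ be the median of $W_p$. For any cached page $q\neq p$, the events $W_q\le m$ and $W_p\ge m$ are independent, and each has probability at least $1/2$. When both occur, $p\prec_t q$ fails. For $q=p$ it always fails. Apply Lemma~\ref{lem:main} with $c=4$.
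\end{proof}

\end{document}
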